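\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\PR}{{\bf Prob}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Capa}{\operatorname{Cap}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Large deviations of zeros: an elementary proof]
{Large deviations of zeros of Gaussian random polynomials:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Zeitouni and
Zelditch on zeros of Gaussian random polynomials. For any smooth
Hermitian metric on $\ocal(1)\to\CP^1$ and any Bernstein--Markov measure
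with regular support, the empirical measures of zeros satisfy a large
deviation principle with speed $N^2$, and the rate function is convex
and vanishes only at the weighted equilibrium measure. The proof needs
no smoothing of measures, no entropy, and no theory of capacity or of
extremal functions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This article gives an elementary proof of the large deviation principle
of Zeitouni and Zelditch \cite{ZZ} for the empirical measure
$$\mu_\zeta=\frac1N\sum_{j=1}^N\delta_{\zeta_j}$$
of the zeros $\zeta=(\zeta_1,\dots,\zeta_N)$ of a Gaussian random
polynomial of degree $N$. The setting is theirs. Fix a smooth Hermitian
metric $h$ on $\ocal(1)\to\CP^1$, written $h=e^{-\phi}$ in the affine
chart, and a probability measure $\nu$ on $\CP^1$ with support $K$. View
polynomials $s$ of degree at most $N$ as sections of $\ocal(N)$, and put
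$$\|s(z)\|^2_{h^N}=|s(z)|^2e^{-N\phi(z)},\qquad
\|s\|^2_{N}=\int\|s(z)\|^2_{h^N}\,d\nu(z).$$
The random polynomial has density proportional to $e^{-\|s\|_N^2}$;
equivalently, the line $\C s$ is distributed according to the associated
Fubini--Study volume. We write $\PR_N$ for the law of $\mu_\zeta$ on the
compact space $\mcal$ of probability measures on $\CP^1$ with the weak
topology, and $\mcal(K)$ for the measures in $\mcal$ carried by $K$.

There are two hypotheses. The first is the Bernstein--Markov inequality:
for each $\epsilon>0$ there is $C_\epsilon$ such that, for all $N$ and
$s$,
\begin{equation}\label{BM}
\sup_{z\in K}\|s(z)\|_{h^N}\le C_\epsilon e^{\epsilon N}\|s\|_N .
\end{equation}
The second is that $K$ is regular, that is, non-thin at each of its
points \cite[\S5.3]{ZZ}. This means that every $p\in K$ is a limit point
of $K$ and that
\begin{equation}\label{REG}
\limsup_{z\to p,\ z\in K\setminus\{p\}}u(z)=u(p)
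\quad\text{for every $u$ subharmonic near $p$.}
\end{equation}
In particular $K$ is infinite, so $\|\cdot\|_N$ is a norm. We comment
further on this hypothesis in the Appendix.

Let $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_h=dd^c\phi$.
The Green's function $G_h$ is the symmetric kernel with
$dd^c_wG_h(z,w)=\delta_z-\omega_h$ and $\int G_h(z,\cdot)\,\omega_h=0$.
For $\mu\in\mcal$ set
$$U_h^\mu(z)=\int G_h(z,w)\,d\mu(w),\qquad
\ecal_h(\mu)=\int U^\mu_h\,d\mu,$$
$$I^{h,K}(\mu)=-\tfrac12\ecal_h(\mu)+\sup_KU_h^\mu,\qquad
\tilde I^{h,K}=I^{h,K}-\inf_{\mcal}I^{h,K}.$$

\subsection{Statement of results}

\begin{theo}[Zeitouni--Zelditch]\label{main}
Assume \eqref{BM} and \eqref{REG}.
\begin{enumerate}
\item The function $\tilde I^{h,K}:\mcal\to[0,\infty]$ is lower
semicontinuous and convex, and strictly convex where it is finite.
\item The energy $\ecal_h$ has a unique maximizer $\nu_{h,K}$ on
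$\mcal(K)$, the Green's equilibrium measure. It is the unique minimizer
of $I^{h,K}$ on $\mcal$, and the minimum is
$\frac12\ecal_h(\nu_{h,K})=:\frac12\log\Capa_h(K)$.
\item For all closed $C\subset\mcal$ and open $O\subset\mcal$,
\begin{align*}
\limsup_{N\to\infty}N^{-2}\log\PR_N(C)&\le-\inf_C\tilde I^{h,K},\\
\liminf_{N\to\infty}N^{-2}\log\PR_N(O)&\ge-\inf_O\tilde I^{h,K}.
\end{align*}
\end{enumerate}
\end{theo}

\subsection{Discussion of the proof}

Once the joint density of the zeros is known, three difficulties remain:
the continuity of $\mu\mapsto\sup_KU^\mu_h$, the large deviations lower
bound, and the identification of the minimizer. In \cite{ZZ} the first
is treated with polar sets, capacities and the existence of measures
with continuous potential. The second uses heat kernel smoothing and a
construction of well separated configurations, after \cite{BG,BZ}. The
third uses the extremal function of $K$, Frostman's theorem and the
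domination principle.

Butez \cite{Bu} recast the proof on the round sphere. He retains the
construction of configurations, and quotes the first and third points
from \cite{ZZ}. The simplest earlier route to the two bounds that we
know is the general Laplace principle of Garc\'ia-Zelada \cite{GZ}, which
is proved through the variational formula for relative entropy. It avoids
separated configurations. To apply it, however, one must still
approximate measures of finite energy by measures of finite entropy, and
check a lower limit inequality which involves the first difficulty.

We settle each of the three points by a direct argument.

\begin{itemize}
\item {\it Continuity.} Given $\mu_n\to\mu$, we take one piece of some
$\mu_n$ from each dyadic annulus about a point of $K$, and apply the
definition \eqref{REG} to the potential of the sum of the pieces
(Proposition \ref{CONT}).

\item {\it The lower bound.} By the mean value inequality, the integral
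of the squared Vandermonde determinant over a small polydisc is bounded
below in terms of its value at the center (Lemma \ref{MEAN}). So a single
configuration of low energy suffices. An independent sample from the
target measure itself provides one, however singular that measure is.

\item {\it The minimizer.} Continuity gives Frostman's inequality, with
no exceptional set, for a limit of Fekete points. Completing a square
then solves both extremal problems at once (Proposition \ref{EQ}).
\end{itemize}

Several ingredients are borrowed. The joint density is that of
\cite{ZZ}, computed as in \cite[\S1.5]{ZZ} and \cite{Bu}, and we work with
the chordal distance as \cite{Bu} does. The upper bound is the truncation
argument of \cite{BG}. The idea of comparing a Gibbs integral with one
value of its integrand through a sub-mean inequality is Berman's
\cite{Be1}, and independent samples serve as test configurations in
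\cite{Be2,GZ}. Proving positive definiteness by a power series goes back
to Schoenberg \cite{Sc}. Dyadic annuli, as in Wiener's criterion, and
Fekete points are classical tools \cite{Ra}. Our contribution is the
direct proof of Proposition \ref{CONT} and the way these ideas are
combined. No result of the works just cited is assumed below.

\section{Background}

\subsection{The chordal kernel and the Green's function}

For unit vectors $\hat z,\hat w\in\C^2$ spanning $z,w\in\CP^1$, let
$$[z,w]=|\det(\hat z,\hat w)|
=\frac{|z-w|}{\sqrt{1+|z|^2}\sqrt{1+|w|^2}},\qquad
dm=\frac{dx\,dy}{\pi(1+|z|^2)^2}.$$
These are the chordal distance and the normalized area on a sphere of
diameter one. Both are invariant under rotations, and a disc of radius
$r\le1$ has mass $r^2$. We metrize $\mcal$ by the Wasserstein distance
associated with $[\cdot,\cdot]$, and write $B(\mu,\delta)$ for open
balls. For finite positive measures $\mu,\rho$ and for
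$\zeta\in(\CP^1)^N$ put
$$k(z,w)=-2\log[z,w]\ge0,\qquad P^\mu(z)=\int k(z,w)\,d\mu(w),$$
$$W(\mu,\rho)=\int P^\mu d\rho,\qquad W(\mu)=W(\mu,\mu),\qquad
W_N(\zeta)=\frac1{N^2}\sum_{i\ne j}k(\zeta_i,\zeta_j).$$
We say that $\mu$ has finite energy if $W(\mu)<\infty$. Locally, $-P^\mu$
is a subharmonic function plus a smooth one, so \eqref{REG} applies to
it.

The function $\psi=\phi-\log(1+|z|^2)$ is smooth on $\CP^1$, and
$\omega_h=m+dd^c\psi$. The symmetric kernel $-k(z,w)-\psi(z)-\psi(w)$
therefore has $dd^c_w$ equal to $\delta_z-\omega_h$. Its integral against
$\omega_h(w)$ is harmonic in $z$, hence constant, so the kernel differs
from $G_h$ by a constant. Adding a constant to $\phi$ changes neither
$G_h$, nor $\PR_N$, nor \eqref{BM}. We may thus assume that
$$G_h(z,w)=-k(z,w)-\psi(z)-\psi(w).$$
With $F(\mu)=\sup_K(-P^\mu-\psi)$, this gives
\begin{equation}\label{DICT}
\ecal_h(\mu)=-W(\mu)-2\int\psi\,d\mu,\qquad
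\sup_KU^\mu_h=F(\mu)-\int\psi\,d\mu .
\end{equation}
We will see that $F$ is finite, so that
\begin{equation}\label{RATE}
I:=I^{h,K}=\tfrac12W+F .
\end{equation}

\subsection{The energy}

\begin{lem}\label{ENERGY}
{\rm(a)} The functions $(z,\mu)\mapsto P^\mu(z)$ and $\mu\mapsto W(\mu)$
are lower semicontinuous. If $\zeta^N\in(\CP^1)^N$ and
$\mu_{\zeta^N}\to\mu$ along a subsequence, then
$\liminf W_N(\zeta^N)\ge W(\mu)$ along that subsequence.

{\rm(b)} $W(\cdot,\cdot)$ defines an inner product on the real span of
the measures of finite energy. We denote its norm by $\|\cdot\|_W$.
\end{lem}

\begin{proof}
Let $\Pi_z$ be the orthogonal projection of $\C^2$ onto the line $z$.
Since $1-[z,w]^2=\tr(\Pi_z\Pi_w)\in[0,1]$, the series for $-\log(1-t)$
gives
$$k(z,w)=\sum_{n\ge1}\frac{(1-[z,w]^2)^n}{n}
=\sum_{n\ge1}\frac1n\langle\Pi_z^{\otimes n},\Pi_w^{\otimes n}\rangle,$$
with the Hilbert--Schmidt inner product. The partial sums $k_L$ are
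continuous, satisfy $0\le k_L\le L$, and increase to $k$. Hence $P^\mu(z)$
and $W(\mu)$ are increasing limits of continuous functions. Moreover
$W_N(\zeta)\ge\iint k_L\,d\mu_\zeta d\mu_\zeta-L/N$. Letting
$N\to\infty$ and then $L\to\infty$ proves (a).

Put $T_n\mu=\int\Pi_z^{\otimes n}d\mu(z)$. Then
$W(\mu,\rho)=\sum_n n^{-1}\langle T_n\mu,T_n\rho\rangle$, so $W$ is finite
and positive semidefinite on the span in (b). If $\|\sigma\|_W=0$, then
all $T_n\sigma$ vanish. As $\tr\Pi_z=1$, it follows that $\sigma$
annihilates every polynomial in the entries of $\Pi_z$. By the
Stone--Weierstrass theorem, $\sigma=0$.
\end{proof}

\section{The joint probability density of zeros}

\begin{prop}\label{DENS}
Listed in uniformly random order, the zeros have a density with respect
to $m^{\otimes N}$ proportional to
$$e^{-\frac12N^2W_N(\zeta)}\,\|s_\zeta\|_N^{-2(N+1)},$$
where $s_\zeta$ is a polynomial with
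$\|s_\zeta(z)\|^2_{h^N}=e^{-N(P^{\mu_\zeta}(z)+\psi(z))}$.
\end{prop}

\begin{proof}
Almost surely $s=a\,p_\zeta$, where $a\ne0$ and
$p_\zeta=\prod_j(z-\zeta_j)$ has distinct zeros in $\C$. The map from
$\zeta$ to the $N$ lower coefficients of $p_\zeta$ has complex Jacobian
$\pm\Delta$, where $\Delta=\prod_{i<j}(\zeta_i-\zeta_j)$. Indeed,
composing its differential with evaluation at the points $\zeta_j$, which
has determinant $\pm\Delta$, gives a diagonal matrix of determinant
$\pm\Delta^2$. So $(a,\zeta)$ has Lebesgue density proportional to
$|a|^{2N}|\Delta|^2e^{-|a|^2\|p_\zeta\|_N^2}$. Integrating out $a$ leaves
a constant times $|\Delta|^2\|p_\zeta\|_N^{-2(N+1)}$.

Let $A=\prod_j(1+|\zeta_j|^2)$ and $s_\zeta=A^{-1/2}p_\zeta$. Then
$\|s_\zeta(z)\|_{h^N}^2=e^{-N\psi(z)}\prod_j[z,\zeta_j]^2$, as required,
and $|\Delta|^2=A^{N-1}e^{-\frac12N^2W_N(\zeta)}$. The powers of $A$
combine to $A^{-2}$, which converts Lebesgue measure into
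$\pi^Nm^{\otimes N}$.
\end{proof}

\section{The rate function and the equilibrium measure}

\subsection{Continuity of the supremum}

\begin{prop}\label{CONT}
The function $F$ is finite, convex and continuous on $\mcal$.
\end{prop}

\begin{proof}
As a supremum of affine functions, $F$ is convex, and $F\le-\min\psi$. It
is upper semicontinuous by Lemma \ref{ENERGY}(a) and the compactness of
$K$.

For lower semicontinuity, suppose that $\mu_n\to\mu$ and that
$P^{\mu_n}+\psi\ge c$ on $K$ for all $n$. We must show that
$P^\mu(p)+\psi(p)\ge c$ for each $p\in K$, and we may assume
$P^\mu(p)<\infty$. Write $d(w)=[p,w]$, and for $j\ge4$ let
$$r_j=2^{-j},\qquad S_j=\{r_j\le d\le8r_j\},\qquad
f_j=-2\log\max\{r_j,\ d-4r_j\}.$$
If $2r_j\le d(z)\le4r_j$ and $w\notin S_j$, the triangle inequality gives
$k(z,w)\le f_j(w)$. As $f_j\ge0$, it follows that
\begin{equation}\label{SPLIT}
P^{\mu_n}(z)\le\int f_j\,d\mu_n+P^{\mu_n|_{S_j}}(z)
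\qquad\text{if }2r_j\le d(z)\le4r_j .
\end{equation}
Also $f_j\to k(p,\cdot)$ pointwise and $f_j\le k(p,\cdot)+2\log5$. Thus
$\int f_j\,d\mu\to P^\mu(p)$ by dominated convergence.

The function $f_j$ is continuous, and ${\bf 1}_{S_j}k(p,\cdot)$ is bounded
and upper semicontinuous. By weak convergence we can choose $n_j$ so
that, with $\lambda_j=\mu_{n_j}|_{S_j}$,
$$\int f_j\,d\mu_{n_j}\le\int f_j\,d\mu+r_j,\qquad
P^{\lambda_j}(p)\le\int_{S_j}k(p,\cdot)\,d\mu+r_j .$$
No point lies in more than four of the $S_j$, so
$\sum_jP^{\lambda_j}(p)\le4P^\mu(p)+1<\infty$. Given $\epsilon>0$, some
tail $\lambda=\sum_{j\ge j_0}\lambda_j$ therefore has
$P^\lambda(p)<\epsilon$. This measure is finite, because
$k(p,\cdot)\ge\log4$ on every $S_j$.

By \eqref{REG}, there are points $z\in K\setminus\{p\}$ arbitrarily close
to $p$ with $P^\lambda(z)<\epsilon$. For such a point take $j\ge j_0$ with
$2r_j\le d(z)\le4r_j$. Then \eqref{SPLIT} with $n=n_j$ gives
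$$c-\psi(z)\le P^{\mu_{n_j}}(z)\le\int f_j\,d\mu+r_j+\epsilon .$$
Letting $z\to p$, so that $j\to\infty$, and then $\epsilon\to0$, we obtain
$c-\psi(p)\le P^\mu(p)$.

Finally, if $F(\mu)=-\infty$, then $F(t\mu+(1-t)m)=-\infty$ for
$0<t\le1$, and lower semicontinuity forces $F(m)=-\infty$. This is false,
since $P^m\equiv-\int_0^1\log t\,dt=1$.
\end{proof}

\subsection{The minimizer}

\begin{prop}\label{EQ}
There is $\tau\in\mcal(K)$ of finite energy such that
$I(\tau)=\frac12\ecal_h(\tau)$ and, for all $\mu\in\mcal$ of finite
energy,
\begin{align}
I(\mu)&\ge\tfrac12\ecal_h(\tau)+\tfrac12\|\mu-\tau\|_W^2,\label{E1}\\
\ecal_h(\mu)&\le\ecal_h(\tau)-\|\mu-\tau\|_W^2
\qquad\text{if }\mu\in\mcal(K).\label{E2}
\end{align}
\end{prop}

\begin{proof}
For $N\ge2$ let $x=x^N$ maximize $\sum_{i\ne j}G_h(x_i,x_j)$ over $K^N$.
The maximum is finite because $K$ is infinite. Replacing $x_i$ by any
$z\in K$ shows that
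$\sum_{j:j\ne i}G_h(z,x_j)\le\sum_{j:j\ne i}G_h(x_i,x_j)$. Summing over
$i$ gives
$$\sup_KU_h^{\mu_x}\le\frac1{N(N-1)}\sum_{i\ne j}G_h(x_i,x_j)
\le-W_N(x)-2\int\psi\,d\mu_x .$$
Let $\tau\in\mcal(K)$ be a limit point of the measures $\mu_{x^N}$. By
\eqref{DICT}, Proposition \ref{CONT} and Lemma \ref{ENERGY}(a),
\begin{equation}\label{FROST}
-\infty<\sup_KU^\tau_h\le\ecal_h(\tau).
\end{equation}
In particular $\tau$ has finite energy. For $\mu$ of finite energy,
expanding $\|\mu-\tau\|_W^2$ gives
$$\int U^\mu_h\,d\tau=\int U_h^\tau\,d\mu
=\tfrac12\big(\ecal_h(\mu)+\ecal_h(\tau)+\|\mu-\tau\|_W^2\big).$$
The first integral is at most $\sup_KU_h^\mu$, which is \eqref{E1}. If
$\mu\in\mcal(K)$, the second is at most $\ecal_h(\tau)$ by \eqref{FROST},
which is \eqref{E2}. Lastly, \eqref{FROST} says that
$I(\tau)\le\frac12\ecal_h(\tau)$, and \eqref{E1} gives the reverse
inequality.
\end{proof}

\section{Large deviations: Proof of Theorem \ref{main}}

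Measures of infinite energy have $I=+\infty$ and $\ecal_h=-\infty$. So
part (2) follows from Proposition \ref{EQ}, with $\nu_{h,K}=\tau$. Part
(1) follows from \eqref{RATE}, Lemma \ref{ENERGY} and Proposition
\ref{CONT}. It remains to prove (3).

By Proposition \ref{DENS},
$\sup_K\|s_\zeta(z)\|^2_{h^N}=e^{NF(\mu_\zeta)}$. Since $\nu$ is a
probability measure on $K$, \eqref{BM} gives
$\log\|s_\zeta\|_N^2=NF(\mu_\zeta)+o(N)$, uniformly in $\zeta$. Define
$$I_N(\zeta)=\tfrac12W_N(\zeta)+F(\mu_\zeta),\qquad
Q_N(E)=\int_{\{\mu_\zeta\in E\}}e^{-N^2I_N(\zeta)}\,dm^{\otimes N}(\zeta).$$
The continuous function $F$ is bounded, so Proposition \ref{DENS} yields,
uniformly over Borel sets $E\subset\mcal$,
\begin{equation}\label{PQ}
\PR_N(E)=e^{o(N^2)}\,Q_N(E)/Q_N(\mcal).
\end{equation}

\subsection{The upper bound}

Let $C$ be closed, and let $a_N=\inf\{I_N(\zeta):\mu_\zeta\in C\}$, so that
$Q_N(C)\le e^{-N^2a_N}$. If $a=\liminf a_N$ is finite, compactness gives a
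subsequence and configurations $\zeta^N$ with $I_N(\zeta^N)\to a$ and
$\mu_{\zeta^N}\to\mu\in C$. Lemma \ref{ENERGY}(a) and Proposition
\ref{CONT} then give $a\ge I(\mu)$. Otherwise $a=+\infty$. In either case,
\begin{equation}\label{UB}
\limsup_{N\to\infty}N^{-2}\log Q_N(C)\le-\inf_CI .
\end{equation}

\subsection{The lower bound}

For $x\in(\CP^1)^N$ let $D(x)$ be the polydisc
$\{\zeta:[\zeta_j,x_j]\le1/N\text{ for all }j\}$.

\begin{lem}\label{MEAN}
For all $N\ge2$ and $x\in(\CP^1)^N$,
$$\int_{D(x)}\prod_{i<j}[\zeta_i,\zeta_j]^2\,dm^{\otimes N}(\zeta)
\ge(2N^2)^{-N}\prod_{i<j}[x_i,x_j]^2 .$$
\end{lem}

\begin{proof}
Fix all variables except $z=\zeta_j$, and rotate so that $x_j=0$. The
integrand is then $f(z)=|q(z)|^2(1+|z|^2)^{-(N-1)}$ for a polynomial $q$.
The disc $[z,0]\le1/N$ has mass $N^{-2}$, and on it
$$(1+|z|^2)^{-(N-1)}=(1-[z,0]^2)^{N-1}\ge1-(N-1)/N^2\ge\tfrac12 .$$
The mean of $|q|^2$ on each circle about $0$ is at least $|q(0)|^2=f(0)$,
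and $m$ is radial. So the integral of $f$ over the disc is at least
$f(0)/(2N^2)$. Apply this to each variable in turn.
\end{proof}

Let $O$ be open, let $\mu\in O$ have finite energy, and let $\epsilon>0$.
Choose $\delta>0$ so that $B(\mu,2\delta)\subset O$ and
$F\le F(\mu)+\epsilon$ on $B(\mu,2\delta)$. Sample $x_1,\dots,x_N$
independently from $\mu$. By the law of large numbers,
$\mu_x\in B(\mu,\delta)$ with probability tending to one. The nonnegative
variable $W_N(x)$ has mean at most $W(\mu)$. By Markov's inequality, it is
at most $W(\mu)+\epsilon$ with probability at least
$\epsilon/(W(\mu)+\epsilon)$. Hence, for all large $N$, some configuration
$x$ has both properties.

If also $N>1/\delta$, then $\mu_\zeta\in B(\mu,2\delta)$ for all
$\zeta\in D(x)$. Since
$e^{-\frac12N^2W_N(\zeta)}=\prod_{i<j}[\zeta_i,\zeta_j]^2$, Lemma
\ref{MEAN} gives
$$Q_N(O)\ge(2N^2)^{-N}e^{-\frac12N^2W_N(x)}e^{-N^2(F(\mu)+\epsilon)}
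\ge(2N^2)^{-N}e^{-N^2(I(\mu)+2\epsilon)} .$$
As $\epsilon$ and $\mu$ were arbitrary,
\begin{equation}\label{LB}
\liminf_{N\to\infty}N^{-2}\log Q_N(O)\ge-\inf_OI .
\end{equation}

\subsection{The normalizing constant}

Taking $C=O=\mcal$ in \eqref{UB} and \eqref{LB} shows that
$N^{-2}\log Q_N(\mcal)\to-\inf_\mcal I$, which is finite by part (2).
Inserting this and the two bounds into \eqref{PQ} proves (3), and with it
Theorem \ref{main}. \qed

\section{Appendix: the regularity hypothesis}

This Appendix is not part of the proof. Non-thinness is the hypothesis
defined in \cite[\S5.3]{ZZ} and used in the proofs there, and it is also
the hypothesis of \cite{Bu}. The introduction of \cite{ZZ} paraphrases it
by asking that $K$ have positive capacity in every disc centered on
$\partial K$. We show that this weaker condition would not suffice, so the
theorem has to be read with \eqref{REG}.

Let $h$ be the Fubini--Study metric, so that $\psi$ is constant. If
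$\sigma$ is the uniform probability measure on a circle $|w-a|=r$ inside
the unit disc, then for $|z|\le1$,
$$0\le P^\sigma(z)+2\log\max\{|z-a|,r\}\le\log4 .$$
Let $\sigma_j$ be uniform on the boundary of
$D_j=\{|z-2^{-j}|\le e^{-3^j}\}$, and put
$\mu=\sum_{j\ge1}2^{-j}\sigma_j$. We have $\|\sigma_j\|_W^2=O(3^j)$ and
$P^{\sigma_j}(0)=O(j)$. So $\mu$ has finite energy and $P^\mu(0)<\infty$,
whereas $P^\mu\ge2(3/2)^j$ on $D_j$. Take
$K=\{0\}\cup\bigcup_{j\ge j_0}D_j$, with $j_0$ so large that
$P^\mu\ge P^\mu(0)+2$ on $K\setminus\{0\}$. Near each of its points $K$
contains a disc, so it satisfies the capacity condition.

Now let $\rho_n$ be uniform on $|z|=e^{-n}$, and put
$\mu_n=(1-\frac1n)\mu+\frac1n\rho_n$. Since $\|\rho_n\|_W^2=O(n)$, we have
$\mu_n\to\mu$ both weakly and in $\|\cdot\|_W$. Since
$P^{\rho_n}(0)\ge2n$, we have $P^{\mu_n}\ge(1-\frac1n)(P^\mu(0)+2)$ on all
of $K$. Therefore $\limsup I(\mu_n)\le I(\mu)-2$, and $\tilde I^{h,K}$ is
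not lower semicontinuous.

A standard construction gives a measure $\nu$ with support $K$ satisfying
\eqref{BM}. For each $N$ choose $x_0,\dots,x_N\in K$ maximizing
$\prod_{i<j}[x_i,x_j]$. By Lagrange interpolation,
$\sup_K\|s(z)\|_{h^N}\le\sum_i\|s(x_i)\|_{h^N}$. It then suffices to take
a probability measure $\nu$ with support $K$ that gives each of these
points mass at least $cN^{-3}$, with $c>0$ independent of $N$.

\begin{thebibliography}{Be2}

\bibitem[BG]{BG} G. Ben Arous and A. Guionnet, Large deviations for
Wigner's law and Voiculescu's non-commutative entropy, Probab. Theory
Related Fields 108 (1997), 517--542.

\bibitem[BZ]{BZ} G. Ben Arous and O. Zeitouni, Large deviations from the
circular law, ESAIM Probab. Statist. 2 (1998), 123--134.

\bibitem[Be1]{Be1} R. J. Berman, Large deviations for Gibbs measures with
singular Hamiltonians and emergence of K\"ahler--Einstein metrics, Comm.
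Math. Phys. 354 (2017); arXiv:1609.05422.

\bibitem[Be2]{Be2} R. J. Berman, On large deviations for Gibbs measures,
mean energy and Gamma-convergence, Constr. Approx. 48 (2018);
arXiv:1610.08219.

\bibitem[Bu]{Bu} R. Butez, Large deviations for the empirical measure of
random polynomials: revisit of the Zeitouni--Zelditch theorem, Electron.
J. Probab. 21 (2016), no. 73, 1--37; arXiv:1509.09136.

\bibitem[GZ]{GZ} D. Garc\'ia-Zelada, A large deviation principle for
empirical measures on Polish spaces: application to singular Gibbs
measures on manifolds, Ann. Inst. Henri Poincar\'e Probab. Stat. 55
(2019); arXiv:1703.02680.

\bibitem[Ra]{Ra} T. Ransford, {\it Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem[Sc]{Sc} I. J. Schoenberg, Positive definite functions on spheres,
Duke Math. J. 9 (1942), 96--108.

\bibitem[ZZ]{ZZ} O. Zeitouni and S. Zelditch, Large deviations of
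empirical zero point measures on Riemann surfaces, I: $g=0$,
arXiv:0904.4271; published as Large deviations of empirical measures of
zeros of random polynomials, Int. Math. Res. Not. (2010). Our references
are to the preprint of April 2009.

\end{thebibliography}

\end{document}
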